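\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\trans}{^{\mathrm{T}}}
\newcommand{\inp}{\overset{p}{\to}}
\newcommand{\en}[1]{\left\|#1\right\|_{\mathrm{e}}}
\newcommand{\err}{\mathrm{R}_{\mathrm{RLDA}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{On the error rate of regularized linear discriminant analysis:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short and self-contained proof of the theorem of Wang and Jiang (2018) on the limiting misclassification rate of regularized linear discriminant analysis (RLDA), for a dimension $p$ that grows in proportion to the sample size $n$. The theorem is obtained under its original conditions, and no result from random matrix theory is used. In the eigenbasis of the population covariance matrix, the diagonal entries of the regularized inverse are determined by one monotone scalar equation, and the off-diagonal entries are small and uncorrelated. The square of the inverse then follows from a difference quotient. Besides standard normal sampling theory, the proof needs only the Woodbury identity and the variance of a Gaussian quadratic form. It also yields the error rate of the bias-corrected classifier.
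\end{abstract}

\tableofcontents

\section{Introduction}

Linear discriminant analysis (LDA) is among the oldest and most widely used classification methods \citep{anderson2003}. It relies on the inverse of the sample covariance matrix, and it can break down when the number of variables is large \citep{bickel2004}. A standard remedy is to add a multiple of the identity before inverting, which leads to regularized LDA (RLDA); see \citet{friedman1989} and \citet{guo2007}. We consider RLDA for two normal populations with a common covariance matrix.

The error rate of RLDA when $p$ and $n$ are comparable has been computed by several authors. \citet{dobriban2018} found its limit for a random mean difference. \citet[Theorem 3.1]{wang2018} allowed deterministic means and unequal sample sizes, and their result is the subject of this paper. \citet{elkhalil2017} analyzed both the linear and the quadratic regularized rules. More recently, \citet{zhang2025} obtained a finite-sample approximation with a rate, assuming in addition that the population eigenvalues do not accumulate near zero and that $p/n$ stays away from one.

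All of these works rest on random matrix theory, because the error rate involves quadratic forms in a random resolvent and in its square. \citet{wang2018} take the quadratic forms from \citet{karoui2011} and the corresponding traces from \citet{wang2015}. Resolvent approximations of this kind are available in great generality \citep{rubio2011,knowles2017,ma2026}, but quoting them moves the work elsewhere. The short argument of \citet{yaskov2016} concerns only the normalized trace for isotropic data. For normal data, the shortest complete route we know has three stages. Fluctuations are bounded by the Poincar\'e inequality or by martingale differences. The mean is then computed by Gaussian integration by parts or by deleting one observation \citep{pastur2011,bai2010}. Finally the square is reached by differentiation, justified by Vitali's theorem or by a second round of estimates. Our proof shortens this route in the following ways.

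\begin{itemize}
\item There is no concentration theorem and no calculation of the mean of the resolvent. Deleting one \emph{variable} gives every entry exactly. The random trace that appears nearly solves a scalar equation of slope at least one, and this alone locates it.

\item Arbitrary mean vectors cost only a symmetry argument. The off-diagonal entries are orthogonal in $L^2$, so a crude bound on one entry controls every bilinear form.

\item The square needs no new probabilistic estimate and no complex analysis. It comes from using the same inequality at two nearby real points. The traces need no separate random matrix result either, since we condition on the sample means.
\end{itemize}

The resolvent approximations themselves are known, and each device we use has a precedent. The closest method is that of \citet{jacot2020} for kernel ridge regression. They too work in the population eigenbasis of a Gaussian model, remove one component at a time and use sign symmetry. They combine this with moment bounds for a Stieltjes transform and with sharp variance formulas, neither of which is needed here. Approximate self-consistent equations for a random trace are standard in work on local laws \citep{knowles2017}. The idea of perturbing the shrinkage target to reach the square is in \citet{karoui2011}, and the reduction of the error rate to quadratic forms follows \citet{wang2018}. Our contribution is to arrange these ideas so that one elementary inequality, Lemma \ref{lem1}, carries the whole theorem.

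Section 2 states the theorem and its bias-corrected version. Section 3 works out two examples. The Appendix contains the complete proofs.

\section{Regularized Linear Discriminant Analysis}

For $k=1,2$, let $X_{k,1},\ldots,X_{k,n_k}$ be drawn from $N_p(\mu_k,\Sigma)$, where $\Sigma$ is positive definite and all observations are independent. Write $\bar X_1,\bar X_2$ for the sample means, put $n=n_1+n_2$ and $N=n-2$, and let
\[
S_n=\frac1N\sum_{k=1}^2\sum_{i=1}^{n_k}(X_{k,i}-\bar X_k)(X_{k,i}-\bar X_k)\trans .
\]
Given $\lambda>0$, RLDA assigns a new observation $X$ to the first class when
\begin{equation}\label{rule}
\Big(X-\frac{\bar X_1+\bar X_2}{2}\Big)\trans(S_n+\lambda I_p)^{-1}(\bar X_1-\bar X_2)>0 .
\end{equation}
With the two classes weighted equally, its error rate given the training data is
\begin{equation}\label{err}
\err(\lambda)=\frac12\sum_{j=1}^2\Phi\left(
\frac{(-1)^j\big(\mu_j-\frac{\bar X_1+\bar X_2}{2}\big)\trans(S_n+\lambda I_p)^{-1}(\bar X_1-\bar X_2)}
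{\sqrt{(\bar X_1-\bar X_2)\trans(S_n+\lambda I_p)^{-1}\Sigma(S_n+\lambda I_p)^{-1}(\bar X_1-\bar X_2)}}\right),
\end{equation}
where $\Phi$ is the standard normal distribution function.

We use $\|\cdot\|$ for the Euclidean and operator norms. Set $\mu=\Sigma^{-1/2}(\mu_1-\mu_2)$. As in \citet{wang2018}, $\Delta=\|\mu\|$ is a positive constant, and the following conditions hold as $p\to\infty$.
\begin{enumerate}
\item[(C1):] $p/n_j\to y_j\in(0,\infty)$ for $j=1,2$. Hence $p/N\to y=y_1y_2/(y_1+y_2)$.
\item[(C2):] $\sup_p\|\Sigma\|<\infty$, and the empirical distribution of the eigenvalues of $\Sigma$ has a nonrandom weak limit $H$.
\item[(C3):] $\Delta^{-2}\mu\trans(I_p+t\Sigma^{-1})^{-k}\mu\to h_k(t)$ for $k=1,2$ and every $t\ge0$.
\end{enumerate}
Let $m_0(-\lambda)$ be the solution of the equation of \citet{marcenko1967},
\begin{equation}\label{mp}
m_0(-\lambda)=\int\frac{dH(t)}{\gamma t+\lambda},\qquad
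\gamma=1-y\{1-\lambda m_0(-\lambda)\}\ge0,
\end{equation}
and let $m_0'(-\lambda)$ be the derivative of $m_0(z)$ at $z=-\lambda$. Lemma \ref{lem2} shows that both are well defined and that $\gamma>0$.

\subsection{Dimension effect of RLDA}

\begin{thm}[\citealp{wang2018}, Theorem 3.1]\label{thm1}
Suppose that (C1)--(C3) hold, and fix $\lambda>0$. Then
\begin{equation}\label{limit}
\err(\lambda)\inp\frac12\sum_{j=1}^2\Phi\left(-\frac{H_1(\lambda)\Delta^2+(-1)^j(y_1-y_2)R_1(\lambda)}{2\sqrt{H_2(\lambda)\Delta^2+(y_1+y_2)R_2(\lambda)}}\right),
\end{equation}
where
\begin{align*}
R_1(\lambda)&=\frac{1-\lambda m_0(-\lambda)}{\gamma},&
R_2(\lambda)&=\frac{1-\lambda m_0(-\lambda)}{\gamma^3}-\frac{\lambda m_0(-\lambda)-\lambda^2m_0'(-\lambda)}{\gamma^4},\\
H_1(\lambda)&=\frac1\gamma\,h_1\Big(\frac\lambda\gamma\Big),&
H_2(\lambda)&=\big[\{1+yR_1(\lambda)\}^2+yR_2(\lambda)\big]\,h_2\Big(\frac\lambda\gamma\Big).
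\end{align*}
\end{thm}

The origin of these expressions is easier to see in the notation
\begin{equation}\label{grho}
g(x)=\int\frac{t}{xt+\lambda}\,dH(t),\qquad \rho=1+y\gamma^2g'(\gamma),
\end{equation}
\begin{equation}\label{BM}
D=\lambda\Sigma^{-1},\qquad B=\Sigma^{1/2}(S_n+\lambda I_p)^{-1}\Sigma^{1/2},\qquad M=(D+\gamma I_p)^{-1}.
\end{equation}
The numerators in \eqref{err} are bilinear forms in $B$, and the squared denominator is a quadratic form in $B^2$. We shall show that $B$ can be replaced by $M$ and $B^2$ by $M^2/\rho$. The four constants in the theorem are then the limits of
\[
p^{-1}\tr M,\qquad (\rho p)^{-1}\tr M^2,\qquad \Delta^{-2}\mu\trans M\mu,\qquad (\rho\Delta^2)^{-1}\mu\trans M^2\mu .
\]

\begin{rem}\label{rem1}
The proof covers every $y\in(0,\infty)$, including $y=1$, and uses no lower bound on the eigenvalues of $\Sigma$. Formula \eqref{limit} presupposes that its denominator is nonzero. By Lemma \ref{lem2} this is automatic unless $H$ is the point mass at zero and $h_2(\lambda/\gamma)=0$, in which case the formula has no meaning.
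\end{rem}

\subsection{Bias correction for RLDA}

Unequal sample sizes produce the term $(y_1-y_2)R_1(\lambda)$ in \eqref{limit}. To remove it, \citet{wang2018} add
\[
\hat\alpha=\Big(\frac{p}{2n_1}-\frac{p}{2n_2}\Big)\,
\frac{1-p^{-1}\tr(S_n/\lambda+I_p)^{-1}}{1-p/N+N^{-1}\tr(S_n/\lambda+I_p)^{-1}}
\]
to the left side of \eqref{rule}. Denote the error rate of the resulting rule by $\err^c(\lambda)$. The denominator in $\hat\alpha$ turns out to be exactly the random trace that drives our proof, so their Proposition 3.2 is a by-product.

\begin{prop}\label{prop1}
In the setting of Theorem \ref{thm1},
\[
\err^c(\lambda)\inp\Phi\left(-\frac{H_1(\lambda)\Delta^2}{2\sqrt{H_2(\lambda)\Delta^2+(y_1+y_2)R_2(\lambda)}}\right).
\]
\end{prop}

\section{Examples}

We illustrate the role of $\rho$ in two cases from Section 4 of \citet{wang2018}. The constants are evaluated by Lemma \ref{lem2}.

\subsection{$\Sigma=\sigma^2I_p$}

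Here $g'=-g^2$, so $H_1=R_1=g(\gamma)$ and $H_2=R_2=g(\gamma)^2/\rho$. The limit \eqref{limit} becomes
\[
\frac12\sum_{j=1}^2\Phi\left(-\frac{\Delta^2+(-1)^j(y_1-y_2)}{2\sqrt{\Delta^2+y_1+y_2}}\,\sqrt\rho\right).
\]
With $\beta=1+y+\lambda/\sigma^2$, the number $1-\gamma$ is the smaller root of $x^2-\beta x+y=0$, and
\[
\rho=1-\frac{(1-\gamma)^2}{y}=\frac{2\sqrt{\beta^2-4y}}{\beta+\sqrt{\beta^2-4y}} .
\]
This agrees with their formula. If $y<1$ and $\lambda\to0$, then $\sqrt\rho$ tends to $\sqrt{1-y}$, the factor they found for unregularized LDA.

\subsection{Sparse case}

Let $\Sigma$ be general, and let $\mu_1-\mu_2$ be an eigenvector with a fixed eigenvalue $\sigma^2$. Then $H_1=\sigma^2/(\gamma\sigma^2+\lambda)$ and $H_2=H_1^2/\rho$. In the eigenbasis, $\mu\trans B\mu/\Delta^2$ is a single diagonal entry of $B$. The general case differs from this one by averaging over such entries and by an off-diagonal sum, which symmetry shows to be negligible.

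\section{Appendix}

We use three textbook facts.
\begin{enumerate}
\item[(F1)] The vectors $a_j=\Sigma^{-1/2}(\bar X_j-\mu_j)$, $j=1,2$, and the matrix $S_n$ are independent, and $a_j\sim N_p(0,I_p/n_j)$. Moreover $\Sigma^{-1/2}S_n\Sigma^{-1/2}=Z\trans Z/N$ for an $N\times p$ matrix $Z$ of independent $N(0,1)$ variables \citep{anderson2003}.
\item[(F2)] For positive definite $A$, the Woodbury identity reads
\[
(A+U\trans U)^{-1}=A^{-1}-A^{-1}U\trans(I+UA^{-1}U\trans)^{-1}UA^{-1}.
\]
\item[(F3)] If $z$ is a standard normal vector and $A$ is nonrandom and symmetric, then $E(z\trans Az)=\tr A$ and $\var(z\trans Az)=2\tr A^2$.
\end{enumerate}
Applying one orthogonal matrix to all observations changes neither the error rates nor the conditions. We therefore assume from now on that $\Sigma$ is diagonal.

For a random $p\times p$ matrix $A$, define
\[
\en{A}=\sup E|u\trans Av|,
\]
the supremum being over nonrandom unit vectors $u,v$. This satisfies the triangle inequality, and $\en A\le E\|A\|$.

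\begin{lem}\label{lem1}
Let $Z$ be an $N\times p$ matrix of independent $N(0,1)$ variables, and let $D=\diag(d_1,\ldots,d_p)$ be any nonrandom matrix with all $d_i\ge c>0$. Put
\[
\varphi(x)=x+\frac1N\sum_{i=1}^p\frac{x}{d_i+x}.
\]
Then for every $\tau\ge0$,
\[
\en{(D+Z\trans Z/N)^{-1}-(D+\tau I_p)^{-1}}\le\frac1{c^2}\left\{|\varphi(\tau)-1|+\frac{5+3p/(cN)}{\sqrt N}\right\}.
\]
\end{lem}

\noindent\textit{Proof of Lemma \ref{lem1}:}
Let $z_1,\ldots,z_p$ be the columns of $Z$, and write
\[
G=(D+Z\trans Z/N)^{-1},\qquad
Q=\Big(I_N+\sum_{k=1}^p\frac{z_kz_k\trans}{Nd_k}\Big)^{-1},\qquad q=\frac{\tr Q}{N}.
\]
Define $Q_i$ like $Q$ but without the term $k=i$, and set $q_i=z_i\trans Q_iz_i/N$. The matrix $Q_i$ is independent of $z_i$ and has its eigenvalues in $(0,1]$. By (F2),
\[
G=D^{-1}-\frac1N D^{-1}Z\trans QZD^{-1},\qquad
Q=Q_i-\frac{Q_iz_iz_i\trans Q_i}{N(d_i+q_i)} .
\]
The second formula gives $Qz_i=d_iQ_iz_i/(d_i+q_i)$. Since $z_i\trans Q_i^2z_i\le Nq_i$, it also gives $0\le\tr Q_i-\tr Q\le1$. Substituting for $Qz_i$ in the first formula, and in the identity $N=\tr(QQ^{-1})=\tr Q+\sum_i z_i\trans Qz_i/(Nd_i)$, we obtain
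\begin{equation}\label{exact}
G_{ii}=\frac1{d_i+q_i},\qquad
G_{ij}=-\frac{z_j\trans Q_iz_i}{Nd_j(d_i+q_i)}\quad(j\ne i),\qquad
q+\frac1N\sum_{i=1}^p\frac{q_i}{d_i+q_i}=1 .
\end{equation}

\emph{Diagonal entries.} Given $Q_i$, (F3) shows that $q_i$ has mean $\tr Q_i/N$ and variance at most $2/N$. Hence
\[
E|q_i-q|\le\sqrt{2/N}+1/N\le3/\sqrt N .
\]
On $[0,\infty)$ we have $\varphi'\ge1$, and each function $x/(d_i+x)$ has slope between $0$ and $1/c$. The last identity in \eqref{exact} therefore yields
\[
|q-\tau|\le|\varphi(q)-\varphi(\tau)|\le|\varphi(\tau)-1|+\frac1{cN}\sum_{i=1}^p|q_i-q|,
\]
so that
\begin{equation}\label{qbound}
E|q-\tau|\le|\varphi(\tau)-1|+\frac{3p/(cN)}{\sqrt N}.
\end{equation}
Now $|G_{ii}-(d_i+\tau)^{-1}|\le|q_i-\tau|/c^2$, and $\sum_i|u_iv_i|\le1$ for unit vectors $u,v$. Thus
\begin{equation}\label{diagpart}
E\Big|\sum_iu_iv_i\Big(G_{ii}-\frac1{d_i+\tau}\Big)\Big|\le\frac1{c^2}\left\{|\varphi(\tau)-1|+\frac{3+3p/(cN)}{\sqrt N}\right\}.
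\end{equation}

\emph{Off-diagonal entries.} For $j\ne i$, the vector $Q_iz_j$ is independent of $z_i$, so \eqref{exact} gives
\[
EG_{ij}^2\le\frac{E(z_j\trans Q_iz_i)^2}{c^4N^2}=\frac{E\|Q_iz_j\|^2}{c^4N^2}\le\frac1{c^4N}.
\]
Replacing $z_k$ by $-z_k$ preserves the law of $Z$. As $D$ is diagonal, its only effect on $G$ is to reverse the signs of the off-diagonal entries in row and column $k$. Given two different two-element sets $\{i,j\}$ and $\{i',j'\}$, choose $k$ in exactly one of them. Then $G_{ij}G_{i'j'}$ changes sign, so its mean is zero. Consequently
\begin{equation}\label{offpart}
E\Big(\sum_{i\ne j}u_iv_jG_{ij}\Big)^2=\sum_{i<j}(u_iv_j+u_jv_i)^2\,EG_{ij}^2\le\frac2{c^4N}.
\end{equation}
Adding the square root of \eqref{offpart} to \eqref{diagpart} proves the lemma. \hfill$\square$

\medskip
The next lemma is calculus only. It rewrites the constants of the theorem in terms of \eqref{grho}.

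\begin{lem}\label{lem2}
Equation \eqref{mp} has exactly one solution, and it is differentiable in $\lambda$. We have $\gamma\{1+yg(\gamma)\}=1$, $0<\gamma\le\rho\le1$, and
\[
R_1(\lambda)=g(\gamma),\qquad R_2(\lambda)=-\frac{g'(\gamma)}\rho,\qquad H_2(\lambda)=\frac{h_2(\lambda/\gamma)}{\rho\gamma^2}.
\]
\end{lem}

\noindent\textit{Proof of Lemma \ref{lem2}:}
The first equation in \eqref{mp} is equivalent to $1-\lambda m_0(-\lambda)=\gamma g(\gamma)$. So \eqref{mp} says that $\gamma$ is a nonnegative root of $x+yxg(x)=1$. The left side is smooth in $(x,\lambda)$, vanishes at $x=0$, and has derivative at least one in $x$. The root is therefore unique and positive, and it is differentiable in $\lambda$ by the implicit function theorem. We also get $R_1=g(\gamma)$ and $1+yR_1=1/\gamma$.

With $\kappa=\lambda/\gamma$, the equation for $\gamma$ and the definition of $\rho$ become
\[
1-\gamma=y\int\frac t{t+\kappa}\,dH(t),\qquad 1-\rho=y\int\frac{t^2}{(t+\kappa)^2}\,dH(t),
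\]
whence $\gamma\le\rho\le1$. Multiplying the first of these by $\kappa$ gives $\lambda=\kappa-y\int\kappa t/(t+\kappa)\,dH(t)$. Let a dot denote $d/d\lambda$. Differentiating, we find $\dot\kappa=1/\rho$. On the other hand, $\dot\gamma=y\{m_0(-\lambda)-\lambda m_0'(-\lambda)\}$ and $\dot\kappa=(\gamma-\lambda\dot\gamma)/\gamma^2$. Hence
\[
yR_2=\frac{1-\gamma}{\gamma^3}-\frac{\lambda\dot\gamma}{\gamma^4}=\frac{\dot\kappa-1}{\gamma^2}=\frac{1-\rho}{\rho\gamma^2}=-\frac{yg'(\gamma)}\rho ,
\]
and $(1+yR_1)^2+yR_2=1/(\rho\gamma^2)$. \hfill$\square$

\begin{lem}\label{lem3}
Under (C1) and (C2), the matrices in \eqref{BM} satisfy
\[
\en{B-M}\to0,\qquad\en{B^2-M^2/\rho}\to0 .
\]
\end{lem}

\noindent\textit{Proof of Lemma \ref{lem3}:}
By (F1), $B=(D+Z\trans Z/N)^{-1}$. By (C2), the diagonal entries of $D$ are at least $c=\lambda/\sup_p\|\Sigma\|>0$. For fixed $s\ge0$, put
\[
B_s=(B^{-1}+\rho sI_p)^{-1},\qquad M_s=(M^{-1}+sI_p)^{-1}.
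\]
Apply Lemma \ref{lem1} with $D+\rho sI_p$ in place of $D$ and with $\tau=\gamma+(1-\rho)s$. The two matrices compared there are $B_s$ and $M_s$, and by (C1) and (C2),
\[
\varphi(\tau)=\tau\Big(1+\frac{\tr M_s}N\Big)\to f(s):=\{\gamma+(1-\rho)s\}\{1+yg(\gamma+s)\}.
\]
Therefore
\begin{equation}\label{shift}
\limsup_{p\to\infty}\en{B_s-M_s}\le|f(s)-1|/c^2 .
\end{equation}
Lemma \ref{lem2} and the definition of $\rho$ give
\[
f(0)=1,\qquad f'(0)=(1-\rho)/\gamma+y\gamma g'(\gamma)=0 .
\]
In particular, the case $s=0$ of \eqref{shift} is the first assertion.

For $x\ge c$ and $r\ge0$,
\[
\Big|\frac1x-\frac1{x+r}-\frac r{x^2}\Big|=\frac{r^2}{x^2(x+r)}\le\frac{r^2}{c^3}.
\]
Applied to the eigenvalues of $B^{-1}$ and $M^{-1}$, this bounds both $\|B-B_s-\rho sB^2\|$ and $\|M-M_s-sM^2\|$ by $s^2/c^3$. It follows that
\[
s\en{\rho B^2-M^2}\le\en{B-M}+\en{B_s-M_s}+2s^2/c^3 .
\]
So for every $s>0$,
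\[
\limsup_{p\to\infty}\en{\rho B^2-M^2}\le\frac{|f(s)-1|}{c^2s}+\frac{2s}{c^3}.
\]
The right side tends to zero with $s$, because $f(0)=1$ and $f'(0)=0$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm1}}

With $a_1,a_2$ as in (F1), set $b=\mu+a_1-a_2$ and $b_j=\mu+(-1)^j(a_1+a_2)$. Then \eqref{err} reads
\begin{equation}\label{reduce}
\err(\lambda)=\frac12\sum_{j=1}^2\Phi\left(-\frac{b_j\trans Bb}{2\sqrt{b\trans B^2b}}\right).
\end{equation}
The vectors $b,b_1,b_2$ are independent of $B$, and each has expected squared norm $K_p=\Delta^2+p/n_1+p/n_2=O(1)$. Conditioning on them and using Lemma \ref{lem3}, we get
\[
E|b_j\trans(B-M)b|\le K_p\en{B-M}\to0,\qquad
E|b\trans(B^2-M^2/\rho)b|\le K_p\en{B^2-M^2/\rho}\to0 .
\]

It remains to evaluate $b_j\trans Mb$ and $b\trans M^2b$. Let $A$ be $M$ or $M^2$, a nonrandom symmetric matrix of bounded norm. The quantities
\[
E(\mu\trans Aa_j)^2=\frac{\|A\mu\|^2}{n_j},\qquad
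E(a_1\trans Aa_2)^2=\frac{\tr A^2}{n_1n_2},\qquad
\var(a_j\trans Aa_j)=\frac{2\tr A^2}{n_j^2}
\]
all tend to zero, and $E(a_j\trans Aa_j)=\tr A/n_j$. By (C2), $p^{-1}\tr M\to g(\gamma)$ and $p^{-1}\tr M^2\to-g'(\gamma)$. Since $M=\gamma^{-1}\{I_p+(\lambda/\gamma)\Sigma^{-1}\}^{-1}$, (C3) gives $\mu\trans M^k\mu\to\Delta^2\gamma^{-k}h_k(\lambda/\gamma)$ for $k=1,2$. Expanding the two forms and using Lemma \ref{lem2},
\begin{align}
b_j\trans Bb&=\mu\trans M\mu+(-1)^j\Big(\frac1{n_1}-\frac1{n_2}\Big)\tr M+o_p(1)\notag\\
&\inp H_1(\lambda)\Delta^2+(-1)^j(y_1-y_2)R_1(\lambda),\label{num}\\
b\trans B^2b&=\frac1\rho\Big\{\mu\trans M^2\mu+\Big(\frac1{n_1}+\frac1{n_2}\Big)\tr M^2\Big\}+o_p(1)\notag\\
&\inp H_2(\lambda)\Delta^2+(y_1+y_2)R_2(\lambda).\label{den}
\end{align}
The last limit is positive (Remark \ref{rem1}), so \eqref{limit} follows from \eqref{reduce} by continuity. \hfill$\square$

\subsection{Proof of Proposition \ref{prop1}}

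Take $D=\lambda\Sigma^{-1}$ in the proof of Lemma \ref{lem1}, so that $G=B$. By \eqref{exact},
\[
\tr(S_n/\lambda+I_p)^{-1}=\tr(DB)=\sum_{i=1}^p\frac{d_i}{d_i+q_i}=p-N(1-q).
\]
Since $\varphi(\gamma)\to\gamma\{1+yg(\gamma)\}=1$, the bound \eqref{qbound} with $\tau=\gamma$ gives $q\inp\gamma$. Hence
\[
2\hat\alpha=\Big(\frac p{n_1}-\frac p{n_2}\Big)\frac{N(1-q)}{pq}\inp(y_1-y_2)\frac{1-\gamma}{y\gamma}=(y_1-y_2)R_1(\lambda).
\]
The rate $\err^c(\lambda)$ is given by \eqref{reduce} with $b_j\trans Bb$ replaced by $b_j\trans Bb-2(-1)^j\hat\alpha$. By \eqref{num}, this converges in probability to $H_1(\lambda)\Delta^2$ for both values of $j$. Together with \eqref{den}, this proves the proposition. \hfill$\square$

\end{document}
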